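\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tr}{\mathrm{Tr}}
\title{A Cubic Lyapunov Functional for a\\ Nonlocal Kuramoto-Sivashinsky Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Running Head}: A Cubic Lyapunov Functional

\begin{abstract}
We give a short proof of the theorem of Duan and Ervin that a nonlocal
Kuramoto-Sivashinsky equation has a finite dimensional maximal attractor for
each value of the spatial mean. Dissipativity follows from differentiating one
explicit cubic functional, whose cube root obeys a logistic inequality. No gauge
function, moving frame or symmetry assumption is needed. For nonlocal
coefficient $\alpha$ and period $2l$, the attractor has radius
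$O((1+|\alpha|)^4l^{3/2})$ in $L^2$ and dimension $O(((1+|\alpha|)l)^{5/4})$.
\end{abstract}

\section{Introduction}

We consider real solutions of
\begin{equation}\label{ks}
u_t+u_{xxxx}+u_{xx}+uu_x+\alpha H(u_{xxx})=0,\qquad u(x,0)=u_0(x),
\end{equation}
which are periodic on $I=(-l,l)$. Here $H$ is the Hilbert transform, which
multiplies the mode $e^{i\xi x}$ by $i\,\mathrm{sgn}\,\xi$. We allow every real
$\alpha$, so the sign convention for $H$ is immaterial. The nonlocal term
describes the action of an electric field on a falling liquid film \cite{GC},
and $\alpha=0$ gives the usual Kuramoto-Sivashinsky equation.

The mean $m$ of a solution is conserved. Duan and Ervin \cite{DE} showed that
solutions exist globally and that there is a maximal attractor for each $m$, and
they estimated its dimension in terms of $\alpha$ and $l$. We prove these
statements in the following explicit form. Set
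\[
\kappa=2(1+|\alpha|).
\]
For all $\alpha$, all $l>0$ and all $u_0\in L^2_{per}(I)$ with mean $m$, the
solution and the maximal attractor $\cA_m$ satisfy
\begin{equation}\label{summary}
\|u(t)-m\|_{L^2}\le120\,l^{3/2}\Big(\kappa^4+\frac1t\Big),\qquad
\dim_H\cA_m\le\dim_F\cA_m\le9(\kappa l)^{5/4},
\end{equation}
where $\dim_H$ and $\dim_F$ are the Hausdorff and fractal dimensions.

Only the front matter of \cite{DE} was available to us. Our description of its
theorem follows the account in the sequel \cite{DEG} and our recollection of its
abstract, and we have not compared (\ref{summary}) with the estimates printed
there. We note that the exponent $3/2$ is smaller than the exponent $8/5$ of
\cite{CEES}, the best known at that time even for $\alpha=0$.

The difficulty lies in the first bound in (\ref{summary}). The energy identity
does not see the nonlinearity, and so allows exponential growth. The classical
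remedy is to estimate $\|u-\phi\|_{L^2}$ for a gauge function $\phi$. Nicolaenko,
Scheurer and Temam \cite{NST} did this for odd solutions. Oddness was removed by
Il'yashenko \cite{Il}, with a different method, and by Goodman \cite{Go} and
Collet et al.\ \cite{CEES}. Bronski and Gambill \cite{BG} reached the exponent
$3/2$; for nonlocal equations see also \cite{TP}. The gauge method has three
parts: the construction of $\phi$, a coercivity inequality for a differential
operator with potential $\phi_x$, and a time dependent translation of $\phi$
that follows the solution.

A second group of arguments, for $\alpha=0$, draws coercivity directly from the
Burgers nonlinearity. Giacomelli and Otto \cite{GO} obtained $o(l^{3/2})$ by a
div-curl argument and a comparison with entropy solutions. Time averaged bounds
followed in \cite{Ot,GJO}. Recently Ingimarson, Kukavica and Xu \cite{IKX} proved
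the bound $Cl^{5/6}+Cl^{3/2}/t$. They correct the energy by a nonsmooth
functional of the heat extension of $u$, and use a reverse Poincar\'e inequality
and an argument on nested time intervals. For $\alpha=0$ these results are
sharper than ours, and their proofs are longer.

Our proof, for $m=0$, consists of differentiating
\[
V(u)=6\|u\|_{L^2}^3-\frac1{\sqrt l}\int_I u^2\,\partial_x^{-1}u\,dx .
\]
The closest earlier work is \cite{GO}. Pairing the energy density with a primitive
of $u$ to produce a quartic term is the div-curl computation, which goes back to
Tartar \cite{Ta} and was brought to this problem in \cite{GO}. We claim no novelty
for it. A corrected energy comparable to the original one is also central to
\cite{IKX}. The simplification here is to combine the pairing with the
\emph{cube} of the norm. The dissipation then absorbs the fourth order term at each
instant, and a scalar logistic inequality remains. The nonlocal term needs no
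separate treatment.

Sections 2 and 3 contain elementary inequalities and the existence theory. The
main estimate is in Section 4. The attractors are constructed in Section 5, and
their dimension is estimated in Section 6 by the standard volume method.

\section{Preliminaries}

Integrals are over $I$ unless limits are shown. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2(I)$. Let $\dot H^s$ be the
Sobolev space of real $2l$-periodic functions of mean zero, with norm
$\|f\|_s=\||\partial_x|^sf\|$, and let $X=\dot H^0$.

If $v$ solves (\ref{ks}), then so does
\begin{equation}\label{gal}
u(x,t)=m+v(x-mt,t).
\end{equation}
We may therefore take $m=0$, and we do so except in Theorems \ref{attr} and
\ref{dim}.

For $f\in\dot H^1$ we have
\begin{equation}\label{sup}
\|f\|_\infty\le\sqrt l\,\|f_x\|,\qquad \|f\|_\infty^2\le\|f\|\,\|f_x\|.
\end{equation}
The first inequality holds because every point is within distance $l$ of a zero
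of $f$. For the second, integrate $(f^2)_x$ from a zero to the given point along
both arcs of the circle, and add.

Write (\ref{ks}) as $u_t+uu_x+Au=0$, where
\[
Af=(Bf)_{xx},\qquad Bf=f_{xx}+f+\alpha H(f_x).
\]
Put $\mu=\max(\kappa,|\xi|)$. The symbol of $B$ differs from $-\xi^2$ by at most
$1+|\alpha||\xi|\le\frac12\mu^2$, and $\mu^4\le\xi^4+\kappa^4$. Thus the symbol of
$A$ is at least $\frac12(\xi^4-\kappa^4)$, and that of $B$ has modulus at most
$\frac32\mu^2$. By Parseval's identity,
\begin{align}
2(Af,f)&\ge\|f_{xx}\|^2-\kappa^4\|f\|^2,\label{A}\\
\|Bf\|\,\|f_{xx}\|&\le\tfrac32\big(\|f_{xx}\|^2+\kappa^4\|f\|^2\big).\label{B}
\end{align}
Since $\int u^2u_x=0$, smooth solutions satisfy the energy inequality
\begin{equation}\label{energy}
\frac d{dt}\|u\|^2\le\kappa^4\|u\|^2-\|u_{xx}\|^2 .
\end{equation}

\section{Global Existence and Uniqueness}

This step is routine. We solve
\begin{equation}\label{mild}
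u(t)=e^{-tA}u_0-\frac12\int_0^te^{-(t-\tau)A}\big(u(\tau)^2\big)_x\,d\tau .
\end{equation}
For $0<t\le1$, $0\le r\le3$ and integers $s\ge0$,
\begin{equation}\label{lin}
\|e^{-tA}f\|_{s-2+r}\le Ct^{-r/4}\|f\|_{s-2},\qquad
\|(fg)_x\|_{s-2}\le C\|f\|_s\|g\|_s .
\end{equation}
The first bound follows from the lower bound on the symbol of $A$, and holds
with any Sobolev index in place of $s-2$. The second follows from
$L^1\subset H^{-1}$ when $s=0$, and from the algebra property of $H^s$ when
$s\ge1$. The constants depend only on $s$, $l$ and an upper bound for $\kappa$.

Taking $r=2$, we see that the quadratic term in (\ref{mild}) comes from a bilinear
map of norm $O(T^{1/2})$ on $C([0,T];\dot H^s)$, and on
$L^\infty(0,T;\dot H^s)$. The contraction principle gives a unique local solution,
on a time interval that depends only on a bound for $\|u_0\|_s$. By the implicit
function theorem the solution is a $C^1$ function of $u_0$, and its derivative
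solves
\begin{equation}\label{var}
v_t=-Av-(uv)_x .
\end{equation}
Taking $r=3$ and restarting (\ref{mild}) at time $t$, we find for $0<\delta\le1$
\begin{equation}\label{smooth}
\|u(t+\delta)\|_{s+1}\le C\delta^{-1/4}\|u(t)\|_s
+C\sup_{[t,t+\delta]}\|u\|_s^2 .
\end{equation}
By induction on $s$, and then by the equation, $u$ is smooth for $t>0$. The same
argument applies to $v$, and shows that $v(0)\mapsto v(t)$ is compact on $X$.
Finally, (\ref{energy}) gives $\|u(t)\|^2\le e^{\kappa^4t}\|u_0\|^2$, so the local
solution continues for all time. We have proved the following.

\begin{theorem}\label{exist}
For $u_0\in X$, equation (\ref{ks}) has a unique solution
$u(t)=S(t)u_0$ in $C([0,\infty);X)$. It is smooth for $t>0$, and belongs to
$C([0,\infty);\dot H^s)$ if $u_0\in\dot H^s$, $s=1,2,\dots$. For $t>0$, the map
$S(t):X\to X$ is $C^1$, has compact derivative, and takes bounded sets to sets
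bounded in every $\dot H^s$.
\end{theorem}

\section{The Absorbing Ball}

Let $u$ be a solution, let $t>0$, and put $w=Bu$. Let $h$ be the periodic
function of mean zero with $h_x=u$. Then
\[
u_t=-uu_x-w_{xx},\qquad h_t=-\frac12u^2+\frac1{4l}\|u\|^2-w_x ,
\]
where the constant in the second equation is fixed by $\int h_t=0$. Using
$(hu)_{xx}=3uu_x+hu_{xx}$ and integrating by parts, we obtain
\begin{align*}
\int u^2h_t&=-\frac12\int u^4+\frac1{4l}\|u\|^4+2\int wuu_x,\\
2\int huu_t&=\frac23\int u^4-2\int w\,(3uu_x+hu_{xx}).
\end{align*}
The sum of these is
\begin{equation}\label{identity}
\frac d{dt}\int hu^2=\frac16\int u^4+\frac1{4l}\|u\|^4-\int w\,(4uu_x+2hu_{xx}).
\end{equation}
By (\ref{sup}), $\|h\|_\infty\le\sqrt l\,\|u\|$ and
$\|u_x\|_\infty\le\sqrt l\,\|u_{xx}\|$. The last integral in (\ref{identity}) is
therefore at most $6\sqrt l\,\|u\|\,\|u_{xx}\|\,\|w\|$ in modulus, and (\ref{B})
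gives
\begin{equation}\label{one}
-\frac1{\sqrt l}\frac d{dt}\int hu^2\le
9\|u\|\big(\kappa^4\|u\|^2+\|u_{xx}\|^2\big)-\frac{\|u\|^4}{4l^{3/2}} .
\end{equation}
On the other hand, multiplying (\ref{energy}) by $9\|u\|$ gives
\begin{equation}\label{two}
\frac d{dt}\,6\|u\|^3\le9\|u\|\big(\kappa^4\|u\|^2-\|u_{xx}\|^2\big).
\end{equation}
When we add (\ref{one}) and (\ref{two}), the terms containing $u_{xx}$ cancel. Hence
$V=6\|u\|^3-l^{-1/2}\int hu^2$ satisfies
\begin{equation}\label{key}
\frac{dV}{dt}\le18\kappa^4\|u\|^3-\frac{\|u\|^4}{4l^{3/2}},\qquad
5\|u\|^3\le V\le7\|u\|^3 ,
\end{equation}
where the two-sided bound comes from $\|h\|_\infty\le\sqrt l\,\|u\|$.

It remains to integrate (\ref{key}). Suppose $u(t)\ne0$. By (\ref{energy}), $u$ is
then nonzero at all earlier times. Put $y=(V/5)^{1/3}$, so that $\|u\|\le y$ and
$\|u\|^4\ge(5/7)^{4/3}y^4\ge\frac35y^4$. Then (\ref{key}) yields
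\[
y'\le ay-by^2,\qquad a=\frac65\kappa^4,\quad b=\frac1{100\,l^{3/2}} .
\]
Equivalently, $(e^{at}/y)'\ge be^{at}$. Therefore
\[
y(t)\le\frac{a}{b(1-e^{-at})}\le\frac1b\Big(a+\frac1t\Big),
\]
and we arrive at the main estimate.

\begin{theorem}\label{absorb}
For every $u_0\in X$ and every $t>0$,
\[
\|S(t)u_0\|\le120\,l^{3/2}\Big(\kappa^4+\frac1t\Big).
\]
In particular, with $R=120\,\kappa^4l^{3/2}$, every ball about $0$ of radius
greater than $R$ absorbs all of $X$ in finite time.
\end{theorem}

By (\ref{smooth}), there are also absorbing balls in $\dot H^1$, $\dot H^2$ and
every higher $\dot H^s$. Their radii are uniform for $\alpha$ in bounded sets.

\section{The Family of Maximal Attractors}

For $t>0$, let $K_t$ be the closure of $S(t)X$ in $X$. Since $S(t/2)X$ is bounded
by Theorem \ref{absorb}, Theorem \ref{exist} shows that $K_t$ is bounded in every
$\dot H^s$, and hence compact in every $\dot H^s$. The sets $K_t$ are connected
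and decrease with $t$. By continuity and compactness,
$S(\tau)K_t=K_{t+\tau}$. Define
\[
\cA=\bigcap_{t>0}K_t .
\]
As a decreasing intersection of nonempty compact connected sets, $\cA$ is
nonempty, compact and connected, and each of its neighborhoods in $\dot H^s$
contains $K_t$ for large $t$. Continuous maps commute with such intersections, so
$S(\tau)\cA=\cA$. Any set $Y$ with $S(t)Y=Y$ for all $t$ lies in each $K_t$, and
thus in $\cA$.

The maps $S(t)$ commute with translations in $x$, so $S(t)X$ and $\cA$ are
translation invariant. By (\ref{gal}), the flow at time $t$ therefore carries
$m+X$ onto $m+S(t)X$, and $m+\cA$ onto itself. This gives the following theorem.

\begin{theorem}\label{attr}
Let $\alpha,m\in\mathbb R$ and $l>0$. On the space of functions in $L^2_{per}(I)$
with mean $m$, equation (\ref{ks}) has the maximal attractor $\cA_m=m+\cA$. This
set is invariant and contains every invariant set. It is compact and connected in
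every $H^s_{per}(I)$, and attracts all solutions of mean $m$ in each of these
norms, uniformly in the initial data. Its elements satisfy
$\|u-m\|\le120\,\kappa^4l^{3/2}$.
\end{theorem}

\section{Dimension of the Attractors}

For a compact operator $L$ on $X$, let $\omega_n(L)$ be the supremum of the
volumes $\|Lv_1\wedge\dots\wedge Lv_n\|$ over orthonormal $v_1,\dots,v_n$. We use
one general result, the volume contraction theorem of \cite{CFT,Te}, in the form
due to Chepyzhov and Ilyin \cite{CI}:

\begin{quote}\em
Let $\Phi$ be a $C^1$ map of a separable Hilbert space into itself, with compact
derivative, and let $K=\Phi(K)$ be compact. If
$\sup_{u\in K}\omega_n(D\Phi(u))<1$, then $\dim_HK\le\dim_FK\le n$.
\end{quote}
(The hypotheses in \cite{CI} are uniform differentiability on $K$ and norm
continuity of the derivative on $K$. Both hold for $C^1$ maps.)

We also need an inequality of Lieb-Thirring type. The short proof is that of Eden
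and Foias \cite{EF}.

\begin{lemma}\label{LT}
Let $\phi_1,\dots,\phi_n\in\dot H^2$ be orthonormal in $X$. Put
$\rho=\sum\phi_j^2$ and $\sigma=\|\rho\|^2/n$. Then
\[
\sigma\ge\frac n{2l},\qquad \sum\|\phi_j''\|^2\ge n\sigma^4 .
\]
\end{lemma}

\noindent{\bf Proof.}
The first claim follows from $\int\rho=n$ and the Cauchy-Schwarz inequality. For
the second, fix $x$ and let $f(y)=\sum\phi_j(x)\phi_j(y)$. Then
$f(x)=\|f\|^2=\rho(x)$, so the second inequality in (\ref{sup}) gives
\[
\rho(x)^3\le\int\Big(\sum\phi_j(x)\phi_j'(y)\Big)^2dy .
\]
Integrate in $x$, and use $\|\phi_j'\|^2\le\|\phi_j''\|$. With
$D=\sum\|\phi_j''\|^2$, this gives
$\int\rho^3\le\sum\|\phi_j'\|^2\le(nD)^{1/2}$. Hence
$(n\sigma)^2=(\int\rho^2)^2\le n\int\rho^3\le n(nD)^{1/2}$.
\hfill$\blacksquare$

\medskip
If $\kappa l<\pi$, then (\ref{energy}) and $\|u_{xx}\|\ge(\pi/l)^2\|u\|$ show that
$\cA=\{0\}$. Assume now that $\kappa l\ge\pi$, and let $u$ be a solution on $\cA$.

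Let $v_1,\dots,v_n$ solve (\ref{var}). As long as they are independent,
Liouville's formula reads
\[
\frac d{dt}\log\|v_1\wedge\dots\wedge v_n\|=\Tr_n(t)
:=-\sum_j\big(A\phi_j+(u\phi_j)_x,\phi_j\big),
\]
where $\phi_1,\dots,\phi_n$ is an orthonormal basis of their span at time $t$. If
they become dependent, the volume stays zero. Put $k=n/(2l)$. By (\ref{A}), Lemma
\ref{LT} and Young's inequality,
\begin{align*}
2\,\Tr_n&\le n\kappa^4-\sum\|\phi_j''\|^2-\int u_x\rho
\;\le\;n\kappa^4-n\sigma^4+\|u_x\|\sqrt{n\sigma}\\
&\le n\kappa^4-n\sigma^4+\tfrac12nk^3\sigma+\tfrac12k^{-3}\|u_x\|^2 .
\end{align*}
Since $\sigma\ge k$, it follows that
\begin{equation}\label{trace}
4\,\Tr_n\le n(2\kappa^4-k^4)+k^{-3}\|u_x\|^2 .
\end{equation}

Take $T=\kappa^{-4}$. Because $\|u\|\le R$ on $\cA$, (\ref{energy}) gives
$\int_0^T\|u_{xx}\|^2dt\le2R^2$. Together with $\|u_x\|^2\le R\|u_{xx}\|$, this
shows that
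\[
\frac1T\int_0^T\|u_x\|^2dt\le2\kappa^2R^2=28800\,\kappa^{10}l^3 .
\]
Choose $n=\lceil8(\kappa l)^{5/4}\rceil\le9(\kappa l)^{5/4}$. Then
$k\ge4\kappa(\kappa l)^{1/4}\ge4\kappa$, so that
$n(2\kappa^4-k^4)\le-lk^5$ and $lk^8\ge65536\,\kappa^{10}l^3$. Integrating
(\ref{trace}), we find
\[
\sup_{u_0\in\cA}\log\omega_n\big(DS(T)(u_0)\big)
\le\frac T{4k^3}\big(28800\,\kappa^{10}l^3-lk^8\big)<0 .
\]
The volume contraction theorem applies to $\Phi=S(T)$ and $K=\cA$. Since $\cA_m$
is a translate of $\cA$, the proof of (\ref{summary}) is complete.

\begin{theorem}\label{dim}
For all $\alpha,m\in\mathbb R$ and $l>0$, the Hausdorff and fractal dimensions in
$L^2$ of the maximal attractor of (\ref{ks}) satisfy
\[
\dim_H\cA_m\le\dim_F\cA_m\le9\,\big(2(1+|\alpha|)\,l\big)^{5/4}.
\]
If $2(1+|\alpha|)\,l<\pi$, then $\cA_m=\{m\}$.
\end{theorem}

\section{Discussions}

The role of $h$ may be compared with that of a gauge function. A gauge function is
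chosen in advance and must be moved to follow the solution. The weight $h$ is
determined by the solution, so $V$ is translation invariant and odd data need no
separate argument. The Hilbert transform entered only through the bound
$1+|\alpha||\xi|\le\frac12\max(\kappa,|\xi|)^2$ on the lower order part of the
symbol of $B$.

We have not optimized the constants, and we do not expect the exponents to be
sharp. For $\alpha=0$ the conjectured radius is of order $l^{1/2}$, and the order
$l^{5/6}$ is proved in \cite{IKX}.

\begin{thebibliography}{99}

\bibitem{BG} J. C. Bronski and T. N. Gambill, Uncertainty estimates and $L_2$
bounds for the Kuramoto-Sivashinsky equation, {\em Nonlinearity} 19 (2006),
2023--2039.

\bibitem{CI} V. V. Chepyzhov and A. A. Ilyin, On the fractal dimension of
invariant sets: applications to Navier-Stokes equations, {\em Discrete Contin.
Dyn. Syst.} 10 (2004), 117--135.

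\bibitem{CEES} P. Collet, J.-P. Eckmann, H. Epstein and J. Stubbe, A global
attracting set for the Kuramoto-Sivashinsky equation, {\em Comm. Math. Phys.} 152
(1993), 203--214.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, Attractors representing
turbulent flows, {\em Mem. Amer. Math. Soc.} 53 (1985), no.\ 314.

\bibitem{DE} J. Duan and V. J. Ervin, Dynamics of a nonlocal Kuramoto-Sivashinsky
equation, {\em J. Differential Equations} 143 (1998), 243--266;
arXiv:math/9806033.

\bibitem{DEG} J. Duan, V. J. Ervin and H. Gao, Trajectory and attractor
convergence for a nonlocal Kuramoto-Sivashinsky equation, {\em Comm. Appl.
Nonlinear Anal.} 5 (1998), no.\ 4; arXiv:math/9806034.

\bibitem{EF} A. Eden and C. Foias, A simple proof of the generalized Lieb-Thirring
inequalities in one-space dimension, {\em J. Math. Anal. Appl.} 162 (1991),
250--254.

\bibitem{GO} L. Giacomelli and F. Otto, New bounds for the Kuramoto-Sivashinsky
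equation, {\em Comm. Pure Appl. Math.} 58 (2005), 297--318.

\bibitem{GJO} M. Goldman, M. Josien and F. Otto, New bounds for the inhomogenous
Burgers and the Kuramoto-Sivashinsky equations, {\em Comm. Partial Differential
Equations} 40 (2015), 2237--2265.

\bibitem{GC} A. Gonz\'alez and A. Castellanos, Nonlinear electrohydrodynamic waves
on films falling down an inclined plane, {\em Phys. Rev. E} 53 (1996), 3573--3578.

\bibitem{Go} J. Goodman, Stability of the Kuramoto-Sivashinsky and related
systems, {\em Comm. Pure Appl. Math.} 47 (1994), 293--306.

\bibitem{Il} Yu. S. Il'yashenko, Global analysis of the phase portrait for the
Kuramoto-Sivashinsky equation, {\em J. Dynam. Differential Equations} 4 (1992),
585--615.

\bibitem{IKX} B. Ingimarson, I. Kukavica and Q. Xu, An $L^{5/6}$ bound for the
periodic Kuramoto-Sivashinsky equation, arXiv:2611.04134 (2026).

\bibitem{NST} B. Nicolaenko, B. Scheurer and R. Temam, Some global dynamical
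properties of the Kuramoto-Sivashinsky equations: nonlinear stability and
attractors, {\em Physica D} 16 (1985), 155--183.

\bibitem{Ot} F. Otto, Optimal bounds on the Kuramoto-Sivashinsky equation,
{\em J. Funct. Anal.} 257 (2009), 2188--2245.

\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial
differential equations, in {\em Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium IV}, Pitman, 1979, 136--212.

\bibitem{Te} R. Temam, {\em Infinite-Dimensional Dynamical Systems in Mechanics
and Physics}, Springer, New York, 1988.

\bibitem{TP} D. Tseluiko and D. T. Papageorgiou, A global attracting set for
nonlocal Kuramoto-Sivashinsky equations arising in interfacial
electrohydrodynamics, {\em European J. Appl. Math.} 17 (2006), 677--703.

\end{thebibliography}
\end{document}
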